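\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\EDdeg}{EDdeg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\mult}{mult}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
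\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Euclidean distance degree beyond a general data point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maxim, Rodriguez and Wang expressed the number of critical points of the distance from a general point to a projective variety as an Euler characteristic weighted by the local Euler obstruction. We compute this Euler characteristic for every data point. We then replace the point by an arbitrary projective variety, and count the critical pairs by a topological formula and by a product formula. Both hold under an explicit condition on the position of the two varieties. For real varieties, the product formula holds only under this condition.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Finding the point of an algebraic model closest to given data amounts to solving polynomial equations. For general data, the number of complex solutions is the \emph{Euclidean distance degree} (ED degree) of the model \cite{DHOST}. For a projective variety $X\subset\bP^n$, we write $\EDdeg(X)$ for the ED degree of its affine cone $C(X)$.

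Let $n\geq 2$. On $\bC^{n+1}$ put $\ip{x}{y}=\sum x_iy_i$ and $q(x)=\ip{x}{x}$. Let $Q=\{q=0\}\subset\bP^n$ be the isotropic quadric, and set
\[
M=\bP^n\setminus Q,\qquad H_\beta=\{x\in\bP^n\mid \ip{x}{\beta}=0\},\qquad \cU_\beta=M\setminus H_\beta .
\]
We use the same letter for a point of $\bP^n$ and for a vector representing it. Throughout, $X$ and $Y$ are irreducible closed subvarieties of $\bP^n$, different from $\bP^n$ and not contained in $Q$. They may be singular, and they may meet $Q$ in any way.

The following theorem was proved for smooth $X$ by Aluffi and Harris \cite{AH}, and in general by Maxim, Rodriguez and Wang. Here $\Eu_X$ is the local Euler obstruction function.

\begin{theorem}[{\cite[Theorem 1.3]{MRW}}]\label{thm:MRW}
For general $\beta\in\bP^n$,
\begin{equation}\label{eq:MRW}
\EDdeg(X)=(-1)^{\dim X}\chi\big(\Eu_X|_{\cU_\beta}\big).
\end{equation}
\end{theorem}

Subsequent work has described how this number depends on the quadric, most recently for arbitrary singular $X$ \cite{MRWdef}, still for general data. For special data, limits of critical points under perturbation are studied in \cite{MRWmorse}, and loci where critical points are lost are studied in \cite{Ho,JST}. We consider the following question.

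\begin{problem}
What becomes of \eqref{eq:MRW} when the data is an arbitrary point, or an arbitrary variety?
\end{problem}

The answer is stated in terms of normal lines. Let $\Gr$ be the Grassmannian of lines in $\bP^n$, let $\Fl=\{(x,\ell)\mid x\in\ell\}$, and let $\rho:\Fl\to\Gr$ be the projection. Consider the pairs $(x,\ell)$ with $x\in X_{\reg}\setminus Q$ and $\ell$ spanned by $x$ and a nonzero vector orthogonal to $T_xC(X)$. Their closure $\Lambda_X\subset\Fl$ is irreducible of dimension $n-1$. If $(x,\ell)\in\Lambda_X$, we call $\ell$ a \emph{normal} of $X$ with \emph{foot} $x$. The ED correspondence
\[
\cE_X=\{(x,\beta)\in\bP^n\times\bP^n\mid \beta\text{ lies on a normal of $X$ with foot }x\}
\]
is irreducible of dimension $n$. Let $D_X$ be the divisor cut out on $\cE_X$ by $\ip{x}{\beta}=0$. Let $\Delta_X\subset\bP^n$ be its image under $(x,\beta)\mapsto\beta$.

For an irreducible $Z\subsetneq\bP^n$, let $\Con(Z)$ be its conormal variety, that is, the closure of the set of $(x,\beta)$ with $H_\beta$ tangent to $Z$ at $x\in Z_{\reg}$. Its second projection is the dual variety $Z^\vee$. Finally, for a general flag $\bP^n=L^0\supset L^1\supset\dots\supset L^{n+1}=\emptyset$ of linear subspaces, put
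\[
e_j(X)=(-1)^{\dim X-j}\chi\big(\Eu_X|_{L^j\setminus(Q\cup L^{j+1})}\big),\qquad
\varepsilon_j(X)=e_j(X)-e_{n-j}(X).
\]
By Theorem \ref{thm:MRW}, $e_j(X)$ is the ED degree of $X\cap L^j$. It equals $\deg X$ for $j=\dim X$, and it vanishes for larger $j$.

Our first result removes the hypothesis on $\beta$ from Theorem \ref{thm:MRW}.

\begin{theorem}\label{thm:point}
The cycle of $D_X$ has the form $\sum_i m_i[\Con(Z_i)]$ with $m_i>0$, where $Z_0=X$, $m_0=1$, and the other $Z_i$ lie in $X\cap Q$. For every $\beta\in\bP^n$,
\begin{equation}\label{eq:point}
(-1)^{\dim X}\chi\big(\Eu_X|_{\cU_\beta}\big)=\EDdeg(X)+\sum_i(-1)^{\codim Z_i^\vee}m_i\Eu_{Z_i^\vee}(\beta).
\end{equation}
The closure of the set of $\beta$ for which \eqref{eq:MRW} fails is exactly $\Delta_X$. If $\EDdeg(X)>0$, then $\Delta_X$ is a hypersurface. Its degree is $e_0(X)+e_1(X)$ when each component $Z_i^\vee$ is counted $m_i$ times.
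\end{theorem}

Next, we replace $\beta$ by a variety $Y$. The distance between two points is measured by the squared cosine of the angle between them,
\[
h(x,y)=\frac{\ip{x}{y}^2}{q(x)q(y)},\qquad\text{defined and nonzero on}\quad \cU=\{(x,y)\in M\times M\mid\ip{x}{y}\neq0\}.
\]
A \emph{common normal} of $X$ and $Y$ is a point $(x,y,\ell)$ of $\Lambda_X\times_{\Gr}\Lambda_Y$. If it is isolated, its \emph{multiplicity} is the local intersection multiplicity of $\Lambda_X\times\Lambda_Y\to\Gr\times\Gr$ with the diagonal. We call a common normal a \emph{critical pair} if $x\neq y$ and $\ip{x}{y}\neq0$. The critical pairs with smooth feet are exactly the critical points of $h$ on $(X_{\reg}\times Y_{\reg})\cap\cU$ off the diagonal, and their multiplicities are the Milnor numbers (Lemma \ref{lem:crit}).

We say that $(X,Y)$ is in \emph{good position} if no common normal has equal or orthogonal feet. Let $G=SO(n+1,\bC)$.

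\begin{theorem}\label{thm:pair}
If $(X,Y)$ is in good position, then there are finitely many critical pairs. Their number, counted with multiplicity, is
\begin{equation}\label{eq:euler}
(-1)^{\dim X+\dim Y}\Big(\chi\big(\Eu_{X\times Y}|_{\cU}\big)-(-1)^n\chi\big((\Eu_X\cdot\Eu_Y)|_M\big)\Big),
\end{equation}
and it is also equal to
\begin{equation}\label{eq:product}
\EDdeg(X,Y):=\sum_{0\leq j<n/2}\varepsilon_j(X)\,\varepsilon_j(Y).
\end{equation}
For any $X,Y$ and general $g\in G$, the pair $(X,gY)$ is in good position, and its critical pairs have smooth feet and multiplicity one.
\end{theorem}

For $Y=\{\beta\}$, good position means $\beta\notin X\cup\Delta_X$. Then \eqref{eq:euler} is the right side of \eqref{eq:MRW}. Since $\EDdeg(X)$ counts the critical points of $h(\cdot,\beta)$ on $X_{\reg}\cap\cU_\beta$ for general $\beta$ \cite[Proposition 3.1]{MRW}, Theorem \ref{thm:MRW} is a special case of Theorem \ref{thm:pair}.

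Call a variety \emph{real} if its real points are Zariski dense. For real varieties, the hypothesis of Theorem \ref{thm:pair} is optimal in the following sense.

\begin{theorem}\label{thm:sharp}
For every $g\in G$, the number of isolated critical pairs of $(X,gY)$, counted with multiplicity, is at most $\EDdeg(X,Y)$. If $X$ and $Y$ are real, equality holds if and only if $(X,gY)$ is in good position.
\end{theorem}

Outside good position, we have an exact formula only when $Y$ is a point. We do not know whether the reality assumption can be weakened to $\EDdeg(X,Y)>0$.

Common normals are also known as bottlenecks. They are computed numerically in \cite{Ek}, and a real ED degree of one affine variety relative to another is proposed in \cite{GLRS}. The idea of counting them by Schubert calculus on the family of normals appears in the work of Di Rocco, Eklund and Weinstein \cite{DEW}. They express the class of this family by polar classes, for smooth varieties in general position with respect to $Q$; see also \cite{JP} for surfaces. Formula \eqref{eq:product} requires neither assumption.

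Theorem \ref{thm:point} rests on formulas of Ginsburg \cite{Gi} and Ernstr\"om \cite{Er}. For Theorem \ref{thm:pair}, we identify $\Lambda_X$ with a projectivized logarithmic conormal variety. We show that its boundary is too small to contribute, however $X$ touches $Q$. The logarithmic index theorem \cite{WZ,MRWW} then shows that all the quantities involved depend bilinearly on finitely many invariants of $X$ and $Y$. As in the template method of integral geometry, it remains to test linear subspaces. This argument does not use Theorem \ref{thm:MRW}.

Section \ref{sec:prelim} collects the results on characteristic cycles that we need. Theorem \ref{thm:point} is proved in Section \ref{sec:point}. Section \ref{sec:normals} studies normals near $Q$, and Section \ref{sec:pair} proves Theorems \ref{thm:pair} and \ref{thm:sharp}. Section \ref{sec:ex} contains examples.

\section{Local Euler obstruction and characteristic cycles}\label{sec:prelim}

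Let $A$ be a smooth complex variety, and let $CF(A)$ be its group of constructible functions. For an irreducible closed $Z\subset A$, put $\eu_Z=(-1)^{\dim Z}\Eu_Z$. Let $T^*_ZA$ be the closure of the conormal bundle of $Z_{\reg}$. We use the following standard facts; see \cite{KS,Sch}.
\begin{enumerate}
\item[(i)] The functions $\eu_Z$ form a basis of $CF(A)$. The characteristic cycle is the additive map with $CC(\eu_Z)=[T^*_ZA]$.
\item[(ii)] The Euler obstruction commutes with restriction to open subsets, equals $1$ at smooth points, and satisfies $\Eu_{Z\times Z'}(z,z')=\Eu_Z(z)\Eu_{Z'}(z')$.
\item[(iii)] The Euler characteristic of a constructible function can be computed by first integrating along the fibers of any morphism.
\item[(iv)] Call a conic subvariety of $T^*A$ \emph{isotropic} if the tautological $1$-form vanishes on its smooth locus. It then has dimension at most $\dim A$, and the form vanishes on the smooth locus of each of its subvarieties.
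\end{enumerate}

\begin{theorem}[{\cite[Theorem 3.2]{Gi}, see also \cite[Section 3]{MRWW}}]\label{thm:Gi}
Let $f$ be a regular function on $A$ that does not vanish identically on $Z$. Let $T^\sharp\subset T^*A\times\bC$ be the closure of the set of $(\xi+s\,d\log f,\,s)$, where $s\in\bC$ and $\xi\in T^*_ZA$ lies over $\{f\neq0\}$. Then $CC(\eu_Z\cdot1_{\{f\neq0\}})$ is the cycle of the divisor $\{s=0\}$ on $T^\sharp$.
\end{theorem}

\begin{theorem}[\cite{Er}]\label{thm:Er}
For an irreducible $Z\subsetneq\bP^n$, the function
\[
\beta\longmapsto\chi(\eu_Z|_{H_\beta})+(-1)^n\eu_{Z^\vee}(\beta)
\]
is constant on $\bP^n$.
\end{theorem}

\begin{theorem}[{\cite[Section 3]{Sch}}]\label{thm:Sch}
Let $\varphi,\psi\in CF(A)$, and suppose that the supports of their characteristic cycles meet only in the zero section. Then
\[
CC(\varphi\psi)=(-1)^{\dim A}\,a_*\delta^!\big(CC(\varphi)\times CC(\psi)\big),
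\]
where $\delta$ is the diagonal embedding of $A$ and $a:T^*A\oplus T^*A\to T^*A$ is addition.
\end{theorem}

Let $\bT$ be the total space of $\Omega^1_{\bP^n}(\log Q)$. It contains $T^*M$ as an open subset.

\begin{theorem}[{\cite{WZ}, \cite[Theorem 1.1]{MRWW}}]\label{thm:index}
For $\varphi\in CF(M)$, the number $\chi(\varphi)$ is the intersection number of the zero section of $\bT$ with the closure of $CC(\varphi)$ in $\bT$.
\end{theorem}

\section{Arbitrary data points}\label{sec:point}

We first identify the divisor $D_X$ with a characteristic cycle.

\begin{proposition}\label{prop:CC}
Write $\eu_X\cdot1_M=\sum_i m_i\eu_{Z_i}$ in $CF(\bP^n)$, with distinct $Z_i$ and nonzero $m_i$. Then the cycle of $D_X$ is $\sum_i m_i[\Con(Z_i)]$. In particular, all $m_i$ are positive.
\end{proposition}

\begin{proof}
Work in a standard chart $A=\{x_k=1\}$. The map
\[
A\times\bC^{n+1}\longrightarrow T^*A\times\bC,\qquad (x,\beta)\longmapsto\big(\ip{\beta}{dx},\ \tfrac12\ip{x}{\beta}\big)
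\]
is an isomorphism. It takes the cone over $\Con(Z)$ to $T^*_ZA\times\{0\}$. Let $x\in X_{\reg}\setminus Q$ and $w\perp T_xC(X)$. The point $(\ip{w}{dx}+s\,d\log q,\,s)$ corresponds to $\beta=w+2sx/q(x)$. Hence the variety $T^\sharp$ of Theorem \ref{thm:Gi}, for $Z=X$ and $f=q$, is the cone over $\cE_X$. Its divisor $\{s=0\}$ is the cone over $D_X$, and the claim follows from that theorem.
\end{proof}

The next lemma is a version of Jelonek's purity theorem for non-properness sets \cite{Je}.

\begin{lemma}\label{lem:pure}
If the second projection $p:\cE_X\to\bP^n$ is surjective, then $\Delta_X$ has pure codimension one.
\end{lemma}

\begin{proof}
Suppose that a component $W$ of $\Delta_X$ has codimension at least two. Choose an affine open set $B$ meeting $W$ and no other component. Since $D_X$ is ample, $B'=p^{-1}(B)\setminus D_X$ is affine. Over $B\setminus W$ the map $B'\to B$ is proper and affine, hence finite.

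It follows that the minimal polynomial over $\bC(B)$ of any regular function on $B'$ has coefficients regular on $B\setminus W$. These coefficients extend to $B$, so $B'\to B$ is finite. Thus $B'$ is closed in the irreducible variety $p^{-1}(B)$. So $D_X$ does not meet $p^{-1}(B)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
The first assertion follows from Proposition \ref{prop:CC}, since $\eu_X\cdot1_M-\eu_X$ is supported on $X\cap Q$. Put $\varphi=\eu_X\cdot1_M$. Then $\chi(\eu_X|_{\cU_\beta})=\chi(\varphi)-\chi(\varphi|_{H_\beta})$. Applying Theorem \ref{thm:Er} to each $Z_i$ gives
\begin{equation}\label{eq:radon}
\chi(\eu_X|_{\cU_\beta})=e_0(X)+(-1)^n\sum_i m_i\eu_{Z_i^\vee}(\beta),
\end{equation}
where the constant is found by taking $\beta$ general. By Theorem \ref{thm:MRW}, this is \eqref{eq:point}.

We have $\Delta_X=\bigcup_i Z_i^\vee$, and the $Z_i^\vee$ are distinct by biduality. So the sum in \eqref{eq:point} vanishes off $\Delta_X$, and it equals $\pm m_i$ at a general point of a component $Z_i^\vee$. This identifies the closure of the set where \eqref{eq:MRW} fails. If $\EDdeg(X)>0$, a general point lies on a normal of $X$, so Lemma \ref{lem:pure} applies.

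To find the degree, integrate \eqref{eq:radon} over a general line of points $\beta$. The right side gives $2e_0(X)-\sum m_i\deg Z_i^\vee$, where the sum is over the hypersurfaces among the $Z_i^\vee$. The corresponding hyperplanes form a pencil with general axis $L^2$, and each point off the axis lies on exactly one of them. So the left side gives $\chi(\varphi|_{\bP^n\setminus L^2})=e_0(X)-e_1(X)$.
\end{proof}

\section{Normals and logarithmic conormal varieties}\label{sec:normals}

For an irreducible closed $Z\subset\bP^n$ not contained in $Q$, let $C_Z$ be the closure of $T^*_{Z\cap M}M$ in $\bT$. We put $\Lambda_{\bP^n}=\emptyset$.

\begin{lemma}\label{lem:log}
The rule
\begin{equation}\label{eq:theta}
x\wedge w\longmapsto\theta_{x\wedge w}=\ip{w}{dx}-\tfrac12\ip{x}{w}\,d\log q(x)
\end{equation}
identifies the vector bundle on $\bP^n$ with fibers $x\wedge\bC^{n+1}$ with $\bT$. Under this identification, the bundle of lines $\bP(\bT)$ is $\Fl$, and $\bP(C_Z)=\Lambda_Z$. The subbundle $T^*Q\subset\bT|_Q$ of forms with zero residue is given by $\ip{x}{w}=0$, and its tautological form is $\ip{w}{dx}$.
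\end{lemma}

\begin{proof}
For local holomorphic lifts $x$ and $w$, the form \eqref{eq:theta} has a logarithmic pole along $Q$ with residue $-\frac12\ip{x}{w}$. It is unchanged by $w\mapsto w+cx$ and by $(x,w)\mapsto(cx,w/c)$. So we get a map between bundles of rank $n$, and we check that it is injective on fibers.

Over $M$ we may take $w\perp x$, and then $\theta_{x\wedge w}=\ip{w}{dx}$ vanishes only for $w=0$. Over $Q$, vanishing means that $\ip{x}{w}=0$ and that $\ip{w}{dx}$ is zero on $T_xQ$. Then $w\in(x^\perp)^\perp=\bC x$. The remaining statements follow from the same formulas.
\end{proof}

\begin{lemma}\label{lem:boundary}
The set $C_Z\cap\bT|_Q$ is an isotropic subvariety of $T^*Q$. In particular, if $(x,\ell)\in\Lambda_Z$ and $x\in Q$, then $\ell\subset H_x$.
\end{lemma}

\begin{proof}
Each component of this set is dominated by a prime divisor $D$ on the normalization of $C_Z$. Near a general point of $D$, choose a local equation $t$ of $D$ and holomorphic lifts $x,w$. Write $q(x)=t^mu$, with $m\geq1$ and $u$ a unit. The tautological form vanishes on the conormal variety, so
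\[
2\ip{w}{dx}=\ip{x}{w}\Big(m\frac{dt}{t}+\frac{du}{u}\Big).
\]
The left side is holomorphic, so $\ip{x}{w}=tr$ with $r$ holomorphic. Then $2\ip{w}{dx}=r(m\,dt+t\,du/u)$, which pulls back to zero on $D$.
\end{proof}

\begin{lemma}\label{lem:crit}
Every critical pair has $(x,y)\in\cU$. Over the complement of the diagonal in $(X_{\reg}\times Y_{\reg})\cap\cU$, the scheme $\Lambda_X\times_{\Gr}\Lambda_Y$ is the critical scheme of $h$. If $(X,Y)$ is in good position, there are finitely many common normals.
\end{lemma}

\begin{proof}
If a foot lies on $Q$, then $\ip{x}{y}=0$ by Lemma \ref{lem:boundary}. This proves the first claim. The two partial differentials of $\log h$ are $2\theta_{x\wedge y}/\ip{x}{y}$ and $2\theta_{y\wedge x}/\ip{x}{y}$. So the second claim follows from Lemma \ref{lem:log}. In good position, the projective variety of common normals maps injectively to the affine variety $\cU$, so it is finite.
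\end{proof}

For $r=0,1,2$, let $O_r\subset\Gr$ be the set of lines on which $q$ has rank $r$. By Witt's theorem, $O_2$, $O_1$ and $O_0$ are orbits of the orthogonal group. Their dimensions are $2n-2$, $2n-3$ and $2n-5$, except that $O_0$ is empty for $n=2$. Each is a finite union of $G$-orbits of the same dimension. Lines outside $O_2$ are called \emph{degenerate}. The following bounds replace transversality to $Q$.

\begin{lemma}\label{lem:degenerate}
Let $N_X=\rho(\Lambda_X)$. Then $\dim(N_X\cap O_1)\leq n-2$ and $\dim(N_X\cap O_0)\leq n-3$.
\end{lemma}

\begin{proof}
The first bound is clear if $N_X$ meets $O_2$. Otherwise, near a general point of $\Lambda_X$ choose lifts with $q(x)=1$ and $\ip{x}{w}=0$. Then $q(w)=0$, and $\ip{w}{dx}=0$ gives $\ip{x}{dw}=0$. So the multiples of $w\wedge x$, regarded as covectors at $w\in Q$, form an isotropic subvariety of $T^*Q$. By (iv), $\dim N_X+1\leq n-1$.

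For the second bound, let $S$ be a component of $\Lambda_X\cap\rho^{-1}(O_0)$. On $S$ we have $q(x)=q(w)=\ip{x}{w}=0$. Also $\ip{w}{dx}=0$ on $S$, by Lemma \ref{lem:boundary} and (iv). Differentiating the first three equations gives
\[
\ip{x}{dx}=\ip{w}{dw}=\ip{x}{dw}=0 .
\]
Hence $\ip{w'}{dx'}=0$ for any linear combinations $x',w'$ of $x$ and $w$, even with variable coefficients. The covectors $x'\wedge w'$ at the points $x'$ therefore form an isotropic subvariety of $T^*Q$. Its dimension is $\dim\rho(S)+2$, which must be at most $n-1$.
\end{proof}

\begin{proposition}\label{prop:general}
The set of $(g,\ell)$ with $\ell\in N_X\cap gN_Y$ degenerate has dimension less than $\dim G$. For general $g\in G$, the pair $(X,gY)$ is in good position, and all its common normals have smooth feet and multiplicity one.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:degenerate}, since $2(n-2)<\dim O_1$ and $2(n-3)<\dim O_0$. So for general $g$ all common normals are nondegenerate. By Lemma \ref{lem:boundary}, their feet lie off $Q$.

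The set $\Fl^\circ$ of $(x,\ell)$ with $x\notin Q$ and $\ell\in O_2$ is a $G$-orbit of dimension $2n-1$. It carries the involution $\iota(x,\ell)=(\ell\cap H_x,\ell)$. Since $2(n-1)<2n-1$, Kleiman's transversality theorem \cite{Kl} shows that $g\Lambda_Y$ meets neither $\Lambda_X\cap\Fl^\circ$ nor $\iota(\Lambda_X\cap\Fl^\circ)$. So the feet are neither equal nor orthogonal. The same theorem, applied over $O_2$, shows that the fiber product is reduced and avoids the proper closed subsets of $\Lambda_X$ and $\Lambda_Y$ with singular feet.
\end{proof}

\section{Euclidean distance degree of a pair of projective varieties}\label{sec:pair}

In this section, $\eu_Z$ is restricted to $M$. Let $\overline{\bT}=\bP(\bT\oplus1)$, a $\bP^n$-bundle over $\bP^n$. Define an additive map
\[
CF(M)\longrightarrow A_n(\overline{\bT})\cong\mathbb{Z}^{n+1},\qquad \varphi\longmapsto[\varphi],
\]
by letting $[\eu_Z]$ be the class of the closure of $C_Z$. Since $G$ is connected, $[g\varphi]=[\varphi]$ for all $g\in G$. The following is a logarithmic version of Sch\"urmann's microlocal intersection formula \cite{Sch}.

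\begin{proposition}\label{prop:kin}
If $\Lambda_Z\cap\Lambda_{Z'}=\emptyset$, then $\chi(\eu_Z\eu_{Z'})=(-1)^n[\eu_Z]\cdot[\eu_{Z'}]$. Consequently, for any $\varphi,\psi\in CF(M)$ and general $g\in G$,
\begin{equation}\label{eq:kin}
\chi(\varphi\cdot g\psi)=(-1)^n[\varphi]\cdot[\psi].
\end{equation}
\end{proposition}

\begin{proof}
Let $S=C_Z\times_{\bP^n}C_{Z'}$, and let $a:\bT\oplus\bT\to\bT$ be addition. The closed cone $S$ meets $\ker a$ only in the zero section, so $a|_S$ is finite. The tautological form pulls back under $a$ to the sum of the two tautological forms. By (iv) and Lemma \ref{lem:boundary}, the set $a(S)$ is therefore isotropic in $T^*M$ over $M$, and isotropic in $T^*Q$ over $Q$. Thus $\dim a(S)\leq n$, and its part over $Q$ has dimension at most $n-1$.

Hence $\gamma=a_*\delta^![C_Z\times C_{Z'}]$ is a well-defined $n$-cycle with no component over $Q$. By Theorem \ref{thm:Sch}, it is the closure of $(-1)^nCC(\eu_Z\eu_{Z'})$. By Theorem \ref{thm:index}, its intersection number with the zero section is $(-1)^n\chi(\eu_Z\eu_{Z'})$.

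On the other hand, the preimage of the zero section under $a$ is the antidiagonal, and $C_{Z'}$ is stable under multiplication by $-1$. By the compatibility of Gysin maps with proper pushforward and composition \cite[Chapter 6]{Fu}, the same number is the intersection number of $C_Z$ and $C_{Z'}$ in $\bT$. Their closures do not meet at infinity, so it equals $[\eu_Z]\cdot[\eu_{Z'}]$.

Formula \eqref{eq:kin} follows by bilinearity and Proposition \ref{prop:general}.
\end{proof}

Fix real linear subspaces $L_k\subset\bP^n$ of dimension $k=0,\dots,n$, and put $\lambda_k=\eu_{L_k}$. A general linear subspace of dimension $k$ has the form $gL_k$. The complement of a smooth quadric in $\bP^k$ retracts onto $\bR\bP^k$, so its Euler characteristic is
\[
c_k=\tfrac12\big(1+(-1)^k\big).
\]
For $k=-1$ this formula gives $0$, the value for the empty set. For $\varphi\in CF(M)$ put
\[
e_j(\varphi)=(-1)^j\big(\chi(\varphi|_{L^j})-\chi(\varphi|_{L^{j+1}})\big),\qquad\varepsilon_j(\varphi)=e_j(\varphi)-e_{n-j}(\varphi),
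\]
so that $e_j(\eu_X)=e_j(X)$.

\begin{corollary}\label{cor:basis}
The classes $[\lambda_0],\dots,[\lambda_n]$ form a basis of $A_n(\overline{\bT})$, and $\varepsilon_j(\varphi)$ is a linear function of $[\varphi]$. For $0\leq j<n/2$, we have $\varepsilon_j(\lambda_k)=1$ if $j\leq\min(k,n-1-k)$, and $\varepsilon_j(\lambda_k)=0$ otherwise.
\end{corollary}

\begin{proof}
By \eqref{eq:kin}, the number $[\lambda_a]\cdot[\lambda_b]$ is $0$ for $a+b<n$ and $\pm1$ for $a+b=n$. This unimodularity gives the basis. Also $\chi(\varphi|_{L^j})=(-1)^j[\varphi]\cdot[\lambda_{n-j}]$, which gives linearity. Finally, $e_j(\lambda_k)=(-1)^{k-j}(c_{k-j}-c_{k-j-1})=1$ for $j\leq k$, and $e_j(\lambda_k)=0$ for $j>k$.
\end{proof}

We can now compute the class of the family of normals in terms of the Schubert classes $\sigma_{a,b}$ of $\Gr$.

\begin{proposition}\label{prop:schubert}
We have $\rho_*[\Lambda_X]=\sum_{0\leq j<n/2}\varepsilon_j(X)\,\sigma_{n-1-j,\,j}$.
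\end{proposition}

\begin{proof}
The class $[\Lambda_X]$ is the restriction of $[\eu_X]$ to the divisor at infinity $\Fl\subset\overline{\bT}$. So both sides are linear functions of $[\eu_X]$, and it suffices to compare these functions on the $[\lambda_k]$. For $k=n$ both vanish.

For $k<n$, the map $\rho$ identifies $\Lambda_{L_k}$ with the variety of lines meeting both $L_k$ and $L_k^\perp$. Two complementary subspaces form a general pair under $GL_{n+1}$. So the class of this variety is
\[
\sigma_{n-1-k}\cdot\sigma_k=\sum_{j=0}^{\min(k,\,n-1-k)}\sigma_{n-1-j,\,j},
\]
by Pieri's rule. This agrees with Corollary \ref{cor:basis}.
\end{proof}

We turn to the topological side. Define $K:CF(M)\to CF(M)$ by $K\psi(x)=\chi(\psi|_{\cU_x})$. This operator commutes with $G$. By (iii),
\begin{equation}\label{eq:fubini}
\chi\big((\varphi\boxtimes\psi)|_{\cU}\big)=\chi(\varphi\cdot K\psi)=\chi(K\varphi\cdot\psi),
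\end{equation}
where $(\varphi\boxtimes\psi)(x,y)=\varphi(x)\psi(y)$.

\begin{proposition}\label{prop:template}
For all $\varphi,\psi\in CF(M)$,
\begin{equation}\label{eq:template}
(-1)^n[\varphi]\cdot[K\psi]-[\varphi]\cdot[\psi]=\sum_{0\leq j<n/2}\varepsilon_j(\varphi)\,\varepsilon_j(\psi).
\end{equation}
\end{proposition}

\begin{proof}
Applying \eqref{eq:fubini} to $\varphi$ and $g\psi$ for general $g$, and using \eqref{eq:kin}, we get $[\varphi]\cdot[K\psi]=[K\varphi]\cdot[\psi]$. So both sides of \eqref{eq:template} are symmetric bilinear functions of $[\varphi]$ and $[\psi]$. We may therefore take $\varphi=\lambda_a$ and $\psi=\lambda_b$ with $a\leq b$. By Corollary \ref{cor:basis}, the right side is then $r=\min(a+1,n-b)$. For general $g$, the left side is
\begin{equation}\label{eq:linear}
\chi(\lambda_a\cdot Kg\lambda_b)-(-1)^n\chi(\lambda_a\cdot g\lambda_b).
\end{equation}

Put $m=a+1-r=\max(0,a+b+1-n)$. As $SO(n+1,\bR)$ is Zariski dense in $G$, we may take $g$ real and general. Then $m$ of the principal angles between $L_a$ and $gL_b$ are zero, and the other $r$ are distinct and lie in $(0,\pi/2)$.

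Let $x'$ be the orthogonal projection of a vector $x$ to the cone over $gL_b$. There are three cases for the set $gL_b\cap\cU_x$. If $q(x')\neq0$, it has Euler characteristic $c_b-c_{b-1}=(-1)^b$. If $x'$ is nonzero and isotropic, it is isomorphic to $\bC^*\times\bC^{b-1}$. If $x'=0$, it is empty. So $Kg\lambda_b$ is the indicator function of $\{q(x')\neq0\}$. The first term of \eqref{eq:linear} is thus $(-1)^a\chi(W)$, where
\[
W=\{x\in L_a\mid q(x)q(x')\neq0\}.
\]

Consider the function $q(x')/q(x):W\to\bC^*$. Its fiber over $t$ is the quadric $\{q(x')=tq(x)\}\subset L_a$ with the base locus of the pencil removed. If this quadric has corank $m_t$, its complement in $L_a$ is a vector bundle over the complement of a smooth quadric in $\bP^{a-m_t}$. Since $\chi(\bC^*)=0$, comparing each fiber with the general one gives
\[
\chi(W)=\sum_{t\in\bC^*}(c_a-c_{a-m_t})=(-1)^a\,\#\{t\in\bC^*\mid m_t\text{ is odd}\}.
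\]
The corank $m_t$ is the number of principal angles with squared cosine $t$. So the first term of \eqref{eq:linear} is $r+1$ for $m$ odd, and $r$ for $m$ even.

Finally, $L_a\cap gL_b$ has dimension $m-1$, so $(-1)^n\chi(\lambda_a\cdot g\lambda_b)=(-1)^{n+a+b}c_{m-1}$. This is $1$ for $m$ odd, and $0$ for $m$ even. Hence \eqref{eq:linear} equals $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
The last assertion is Proposition \ref{prop:general}. Suppose that $(X,Y)$ is in good position. By Lemma \ref{lem:crit}, the common normals are finite in number. Their total multiplicity is $\rho_*[\Lambda_X]\cdot\rho_*[\Lambda_Y]$. The classes $\sigma_{n-1-j,\,j}$ are orthonormal for the intersection pairing, so Proposition \ref{prop:schubert} gives \eqref{eq:product}.

By (ii) and \eqref{eq:fubini}, the expression \eqref{eq:euler} equals
\[
\chi(\eu_X\cdot K\eu_Y)-(-1)^n\chi(\eu_X\eu_Y).
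\]
By Proposition \ref{prop:template}, it suffices to show that Proposition \ref{prop:kin} applies to both terms. For the second term, $\Lambda_X\cap\Lambda_Y=\emptyset$ because no common normal has equal feet.

For the first term, apply \eqref{eq:radon} to $Y$. It writes $K\eu_Y$ as a linear combination of $\eu_{\bP^n}$ and of functions $\eu_{Z^\vee}$ with $\Con(Z)\subset D_Y$ and $Z^\vee\not\subset Q$. We must show that $\Lambda_X\cap\Lambda_{Z^\vee}=\emptyset$ for each such $Z$.

By biduality, a general point of $\Lambda_{Z^\vee}$ is a pair $(x,\ell)$ where $\ell$ joins $x$ to a point $y\neq x$ with $(y,x)\in\Con(Z)$. Since $\Con(Z)\subset D_Y$, we have
\[
(y,\ell)\in\Lambda_Y\quad\text{and}\quad\ip{x}{y}=0 .
\]
The existence of a point $y$ with these two properties is a closed condition on $(x,\ell)$. So it holds on all of $\Lambda_{Z^\vee}$. A point of $\Lambda_X\cap\Lambda_{Z^\vee}$ would thus give a common normal of $X$ and $Y$ with orthogonal feet, which is excluded.
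\end{proof}

For Theorem \ref{thm:sharp}, consider
\[
\cT=\{(g,u,v)\in G\times\Lambda_X\times\Lambda_Y\mid\rho(u)=g\rho(v)\}.
\]
Its fiber over $g$ is the set of common normals of $(X,gY)$. Let $\cT^\circ$ be the open subset where the line is nondegenerate.

\begin{lemma}\label{lem:dominant}
If $X$ and $Y$ are real, then $\cT^\circ$ is nonempty and each of its irreducible components dominates $G$.
\end{lemma}

\begin{proof}
Real normals with smooth feet are nondegenerate, and they are Zariski dense in $\Lambda_X$ and in $\Lambda_Y$. The map from $\cT^\circ$ to the nondegenerate part of $\Lambda_X\times\Lambda_Y$ is smooth and surjective. Its fibers are cosets of $S(O(2)\times O(n-1))$. So each component $T$ of $\cT^\circ$ has dimension $\dim G$, and it contains a connected component of the fiber over a general real point $(u,v)$.

This component of the fiber contains a real rotation $g$. It is stable under composition with rotations in the plane of the common normal $\ell$. Use these to place the two feet at an arbitrary angle $\vartheta$, and lift $X$ and $gY$ locally to the sphere $\{q=1\}$. In orthonormal bases of the tangent spaces, the Hessian of $\ip{x}{y}$ at the feet is
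\[
\begin{pmatrix}-\cos\vartheta\,I+\sin\vartheta\,S_1&B\\ B^{T}&-\cos\vartheta\,I+\sin\vartheta\,S_2\end{pmatrix}.
\]
Here $S_1,S_2$ are the second fundamental forms in the direction of $\ell$, and $B$ is the pairing of the two tangent spaces. These matrices do not depend on $\vartheta$, since both tangent spaces are orthogonal to the plane of $\ell$.

In the determinant, the coefficient of $e^{i(\dim X+\dim Y)\vartheta}$ is a nonzero multiple of $\det(I+iS_1)\det(I+iS_2)$. This is nonzero because $S_1$ and $S_2$ are real symmetric. So for general $\vartheta$ we obtain a point of $T$ that is isolated in its fiber over $G$. Hence $T$ dominates $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $c$ be the total multiplicity of the isolated critical pairs of $(X,gY)$. Let $G^\circ\subset G$ be a dense Zariski open set on which the conclusion of Proposition \ref{prop:general} holds. For $g'\in G^\circ$ close to $g$, conservation of number gives exactly $c$ common normals of $(X,g'Y)$ close to these isolated pairs. Hence $c\leq\EDdeg(X,Y)$. In good position, equality holds by Theorem \ref{thm:pair}.

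Now let $X$ and $Y$ be real, and suppose that $(X,gY)$ has a common normal $b$ with equal or orthogonal feet. By Lemma \ref{lem:dominant}, $\EDdeg(X,Y)>0$. So $\rho$ is generically finite on $\Lambda_X$ and on $\Lambda_Y$. Let $\Lambda_X\to\widetilde N_X\to\Gr$ and $\Lambda_Y\to\widetilde N_Y\to\Gr$ be the Stein factorizations. Define $\widetilde\cT\subset G\times\widetilde N_X\times\widetilde N_Y$ by the same condition as $\cT$.

Locally, $\widetilde\cT$ is cut out by $2n-2$ equations, so all its components have dimension at least $\dim G$. Its part over degenerate lines has smaller dimension, by Proposition \ref{prop:general}. Thus the image of $\cT^\circ$ is dense in $\widetilde\cT$. By Lemma \ref{lem:dominant}, the image $\tilde b$ of $b$ is then a limit of points of $\widetilde\cT$ lying over $G^\circ$.

The map $\cT\to\widetilde\cT$ is surjective with connected fibers. So $\tilde b$ is not the image of an isolated critical pair. It follows that for some $g'\in G^\circ$ arbitrarily close to $g$, the pair $(X,g'Y)$ has a common normal besides the $c$ found above. Therefore $c<\EDdeg(X,Y)$.
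\end{proof}

\begin{remark}\label{rem:dual}
The Schubert coefficients of an effective cycle are nonnegative. So Proposition \ref{prop:schubert} gives $\varepsilon_j(X)\geq0$ for $j<n/2$. Since $\varepsilon_0(X)=\EDdeg(X)$, we get
\[
\EDdeg(X,Y)\geq\EDdeg(X)\cdot\EDdeg(Y).
\]
If $X^\vee\not\subset Q$, the involution $\iota$ maps $\Lambda_X$ birationally onto $\Lambda_{X^\vee}$ over $\Gr$. Hence $\varepsilon_j(X)=\varepsilon_j(X^\vee)$ for all $j$. The case $j=0$ is the duality theorem of \cite{DHOST}.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}
Let $X\subset\bP^2$ be a curve of degree at least two. The Euler obstruction of a curve is its multiplicity. So the $Z_i$ other than $X$ are the points $z\in X\cap Q$, with coefficients $\mult_zX$. For every $\beta$, Theorem \ref{thm:point} reads
\[
-\chi\big(\Eu_X|_{\cU_\beta}\big)=\EDdeg(X)-\mult_\beta X^\vee-\sum_{z\in X\cap Q\cap H_\beta}\mult_zX .
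\]
The nodal cubic $x_0^2x_2=x_1^2(x_1+x_2)$ has ED degree $7$ \cite[Example 4.1]{MRW}. Its hypersurface $\Delta_X$ consists of the dual quartic and six tangent lines of $Q$, of total degree $10=7+3$.

For two plane curves, \eqref{eq:product} has a single term, and $\EDdeg(X,Y)=\EDdeg(X)\EDdeg(Y)$.
\end{example}

\begin{example}
Let $X=\{x_0x_3=x_1x_2\}\subset\bP^3$ be the surface of $2\times2$ matrices of rank one. It meets $Q$ in a cycle of four lines, and $X\setminus Q\cong(\bC^*)^2$. A general plane section of $X\setminus Q$ is $\bP^1$ minus four points. Hence $(e_0,e_1,e_2)=(2,4,2)$.

The $Z_i$ are $X$, the four lines and their four intersection points, each with coefficient one. So $\Delta_X$ is the union of $X^\vee$ and four planes, of degree $6=e_0+e_1$.

Since $(\varepsilon_0,\varepsilon_1)=(2,2)$, the surface $X$ and a general rotation of it have $8$ critical pairs. This can be seen directly. In suitable orthonormal coordinates, $X$ is $y_0^2+y_1^2=y_2^2+y_3^2$. Its normals are the lines meeting $\{y_0=y_1=0\}$ and $\{y_2=y_3=0\}$, and a general one has two feet. The four lines attached to $X$ and $gX$ have two transversals, which gives $2\cdot2\cdot2=8$.

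By contrast, a general quadric surface has $(\varepsilon_0,\varepsilon_1)=(6,2)$, and two of them have $40$ critical pairs.
\end{example}

\begin{example}
Consider $\bP^5$ as the space of symmetric $3\times3$ matrices, with the trace form. The Veronese surface $X$ of rank one matrices is tangent to $Q$ along the whole of $X\cap Q$, and $X\setminus Q$ is the complement of a smooth conic in $\bP^2$. Hyperplane sections of $X$ correspond to conics, so
\[
e_0=1-(2-4)=3,\qquad e_1=-(2-4-4)=6,\qquad e_2=4 .
\]
Thus $(\varepsilon_0,\varepsilon_1,\varepsilon_2)=(3,6,4)$. By Remark \ref{rem:dual}, the singular cubic fourfold $Y=X^\vee=\{\det=0\}$ has the same invariants. Hence
\[
\EDdeg(X,X)=\EDdeg(X,Y)=\EDdeg(Y,Y)=9+36+16=61 .
\]
\end{example}

\end{document}
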